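# A short proof of the Induced Functor of Algebras Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forsman's Induced Functor of Algebras Theorem gives conditions under which a lax morphism of models, in a 2-category with PIE limits, lifts to the objects of internal bialgebras. We give a short, self-contained proof at full generality. The squares that must be shown to commute are the morphisms of a comma category. This comma category is itself a model, so evaluating the syntax in it produces all the required squares at once. The same proof gives a stronger statement with no invertibility hypothesis.

## 1. Introduction

**Known results.** A lax monoidal functor sends monoids to monoids. The classical explanation, due to Bénabou [1], is that a monoid is a lax monoidal functor out of the terminal category, and lax monoidal functors compose. This applies whenever internal algebras are lax morphisms out of a terminal model, as for Lawvere 2-theories [7]. It does not address arbitrary operations $t\to t'$ subject to arbitrary equations.

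Forsman [3] introduced a syntax for such structures and proved the general lifting theorem [3, Theorem 3.22], stated as Theorem 1 below. It is the first main result of that paper and the only one treated here. His proof is the only general one I know. (He also reports a Lean formalization, which I have not examined.) It first proves a substitution formula for the comparison 2-cells by induction on terms. It then proves a compatibility equation by a three-case induction on edges, extends it to paths, and cancels a monomorphism.

**What is new.** We replace these inductive calculations by two pastings of a pair of commutative squares, one for functor symbols and one for transformation symbols. The formula that does the work of the substitution lemma comes from applying a functor to a single morphism. The whole proof is Section 3. It uses no lemma of [3], and no coherence theorem, free construction or 2-monad. Proposition 4 records a stronger result with the same proof.

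**Credit.** The tool is gluing, which is classical. Lack [5] showed that the oplax limit of a lax morphism of algebras for a 2-monad is an algebra with strict projections. Bourke [2, §4] uses this to represent lax morphisms by spans of strict ones, and the morphism $(\xi,1)$ below is the unit of the reflection associated with such a span. See Hasegawa [4] for the monoidal case. Interpreting syntax in a glued category is the categorical form of the method of logical relations [6]. The contribution here is to reduce Forsman's theorem to this construction. Everything we need about it is proved below.

## 2. Definitions and statement

The definitions are those of [3, §3], in lighter notation. Let $\mathcal K$ be a strict 2-category with small products, inserters and equifiers. Juxtaposition denotes composition of 1-cells and whiskering. A dot denotes vertical composition, or composition inside a category. Signatures and theories are small.

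**Syntax.** A *2-signature* $\Sigma$ has

- *category symbols* $c$, also called types;
- *functor symbols* $B\colon c_1\cdots c_n\to c$, with $n\ge 0$;
- *transformation symbols* $\alpha\colon r\to r'$, where $r,r'$ are terms of the same type over a specified finite list of distinct typed variables.

A *term* over a typed set $V$ is an element of $V$ or a well-typed expression $B(t_1,\dots,t_n)$ in terms $t_i$.

A *1-signature* $\sigma$ has a typed set $S$ of *sorts*, and *function symbols* $f\colon t\to t'$ between terms over $S$ of the same type. The *term graph* has the terms over $S$ as vertices. Its edges are generated as follows:

- each function symbol is an edge;
- each instance $\alpha_{t_1,\dots,t_n}\colon r[t_1,\dots,t_n]\to r'[t_1,\dots,t_n]$ is an edge, where brackets denote substitution;
- if $p\colon t_i\to t_i'$ is an edge, so is $B(t_1,\dots,p,\dots,t_n)\colon B(\dots,t_i,\dots)\to B(\dots,t_i',\dots)$.

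A *theory* $T$ is a set of *equations*, that is, pairs of parallel paths $p,q\colon t\to t'$.

**Models.** A *model* $M$ in $\mathcal K$ consists of objects $M_c$, 1-cells $B^M\colon\prod_i M_{c_i}\to M_c$ and 2-cells $\alpha^M\colon r^M\Rightarrow r'^M$, subject to no axioms. Here a term $t$ of type $c$ over $V$ gives a 1-cell $t^M\colon M_V=\prod_{v\in V}M_{c_v}\to M_c$ by
$$v^M=\pi_v,\qquad B(t_1,\dots,t_n)^M=B^M(t_1^M,\dots,t_n^M).$$
We have $r[t_1,\dots,t_n]^M=r^M(t_1^M,\dots,t_n^M)$, because both sides, as functions of $r$, agree on variables and obey the same recursion.

**Lax morphisms.** A *lax morphism* $(F,\eta)\colon M\to N$ consists of 1-cells $F_c\colon M_c\to N_c$ and 2-cells $\eta^B\colon B^NF\Rightarrow FB^M$. We write $F$ for any $F_c$ or product of them. Define $\eta_t\colon t^NF\Rightarrow Ft^M$ by
$$\eta_v=1,\qquad \eta_{B(t_1,\dots,t_n)}=\eta^B(t_1^M,\dots,t_n^M)\cdot B^N(\eta_{t_1},\dots,\eta_{t_n}).\tag{1}$$
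The one axiom is that, for every transformation symbol $\alpha\colon r\to r'$,
$$\eta_{r'}\cdot\alpha^NF=F\alpha^M\cdot\eta_r.\tag{2}$$

**Bialgebras.** The inserter $u_M\colon M^\sigma\to M_S$ is the universal 1-cell into $M_S$ equipped with a 2-cell $f_M\colon t^Mu_M\Rightarrow t'^Mu_M$ for each function symbol $f\colon t\to t'$. Every path $p\colon t\to t'$ then has a value $p_M\colon t^Mu_M\Rightarrow t'^Mu_M$. On the remaining edges it is given by
$$(\alpha_{t_1,\dots,t_n})_M=\alpha^M(t_1^M,\dots,t_n^M)u_M,\qquad B(t_1,\dots,p,\dots,t_n)_M=B^M(1,\dots,p_M,\dots,1),$$
and on paths by vertical composition.

The object of *$T$-bialgebras* is the equifier $e_M\colon M^T\to M^\sigma$ of the equations. Thus a 1-cell $a\colon X\to M^\sigma$ factors through $e_M$ if and only if $p_Ma=q_Ma$ for all $(p,q)\in T$, and the factorization is unique.

Suppose $\eta_{t'}$ is invertible for each function symbol $f\colon t\to t'$. Then the universal property of $N^\sigma$ defines a unique $F^\sigma\colon M^\sigma\to N^\sigma$ with
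$$u_NF^\sigma=Fu_M,\qquad f_NF^\sigma=(\eta_{t'}u_M)^{-1}\cdot Ff_M\cdot\eta_tu_M.\tag{3}$$

**Theorem 1** (Induced Functor of Algebras, Forsman). *Let $(F,\eta)\colon M\to N$ be a lax morphism of models in $\mathcal K$. Assume that*

1. *$\eta_{t'}$ is invertible for every function symbol $f\colon t\to t'$;*
2. *$\eta_{t'}u_Me_M$ is a monomorphism in $\mathcal K(M^T,N_c)$ for every equation $p,q\colon t\to t'$ of $T$, where $c$ is the type of $t'$.*

*Then there is a unique 1-cell $F^T\colon M^T\to N^T$ with $e_NF^T=F^\sigma e_M$.*

## 3. The proof

### Strict maps preserve evaluation

Let $A$ be a model in $\mathbf{CAT}$. A *structure* $a$ in $A$ is an object of $A^\sigma$. It consists of objects $a_s$, which determine objects $a(t)=t^A((a_s)_s)$, and a morphism $a(f)\colon a(t)\to a(t')$ for each function symbol. The values $a(p)$ of paths are given by composition and the rules
$$a(\alpha_{t_1,\dots,t_n})=\alpha^A_{a(t_1),\dots,a(t_n)},\qquad a(B(t_1,\dots,p,\dots,t_n))=B^A(1,\dots,a(p),\dots,1).$$

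If functors $P_c\colon A_c\to A'_c$ satisfy $PB^A=B^{A'}P$ for all $B$, then $Pt^A=t^{A'}P$ for all $t$, since term functors are built from the $B$'s and projections. Call $P$ *strict* if also $P\alpha^A=\alpha^{A'}P$ for all $\alpha$. A strict $P$ sends a structure $a$ to a structure $Pa$. It preserves identities, composition and both rules above, so for every path $p$,
$$P(a(p))=(Pa)(p).\tag{4}$$

### The glued model

Let $(F,\eta)\colon M\to N$ be a lax morphism of models in $\mathbf{CAT}$, and let $G_c$ be the comma category $N_c\downarrow F_c$. An object is a triple $(y,\ \xi\colon y\to Fx,\ x)$, denoted by $\xi$. A morphism $\xi\to\xi'$ is a pair $(k\colon y\to y',\ h\colon x\to x')$ with
$$\xi'\cdot k=Fh\cdot\xi.\tag{5}$$
Composition is componentwise. We use the same letters for families of objects and morphisms.

**Lemma 2.** *The categories $G_c$ form a model $G$ whose projections to $N$ and $M$ are strict. For every term $t$ and family $\xi\colon y\to Fx$,*
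$$t^G(\xi)=(\eta_t)_x\cdot t^N\xi.\tag{6}$$

*Proof. Functor symbols.* Put
$$B^G(\xi)=(B^Ny,\ \eta^B_x\cdot B^N\xi,\ B^Mx),\qquad B^G(k,h)=(B^Nk,B^Mh).$$
The last pair is a morphism of the comma category, because both squares in
$$\begin{array}{ccccc}
B^Ny&\xrightarrow{\ B^N\xi\ }&B^NFx&\xrightarrow{\ \eta^B_x\ }&FB^Mx\\
\big\downarrow{\scriptstyle B^Nk}&&\big\downarrow{\scriptstyle B^NFh}&&\big\downarrow{\scriptstyle FB^Mh}\\
B^Ny'&\xrightarrow{\ B^N\xi'\ }&B^NFx'&\xrightarrow{\ \eta^B_{x'}\ }&FB^Mx'
\end{array}$$
commute. The left square is $B^N$ applied to (5), and the right one is naturality of $\eta^B$. As composition is componentwise, $B^G$ is a functor, and it commutes with both projections. Hence each term $t$ gives a functor $t^G$ that commutes with both projections. In particular, $t^G(k,h)=(t^Nk,t^Mh)$.

*Formula (6).* At the family $1_{Fx}=(Fx,1,x)$, the recursion defining $t^G$ is exactly the recursion (1). Hence $t^G(1_{Fx})=(\eta_t)_x$. Now apply $t^G$ to the morphism $(\xi,1_x)\colon\xi\to1_{Fx}$. The result is a morphism
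$$(t^N\xi,\,1)\colon\ t^G(\xi)\longrightarrow(\eta_t)_x,$$
and condition (5) for this morphism is (6).

*Transformation symbols.* For $\alpha\colon r\to r'$ put $\alpha^G_\xi=(\alpha^N_y,\alpha^M_x)$. By (6), the rows of
$$\begin{array}{ccccc}
r^Ny&\xrightarrow{\ r^N\xi\ }&r^NFx&\xrightarrow{\ (\eta_r)_x\ }&Fr^Mx\\
\big\downarrow{\scriptstyle \alpha^N_y}&&\big\downarrow{\scriptstyle \alpha^N_{Fx}}&&\big\downarrow{\scriptstyle F\alpha^M_x}\\
r'^Ny&\xrightarrow{\ r'^N\xi\ }&r'^NFx&\xrightarrow{\ (\eta_{r'})_x\ }&Fr'^Mx
\end{array}$$
are $r^G(\xi)$ and $r'^G(\xi)$. The left square is naturality of $\alpha^N$, and the right one is axiom (2). So $\alpha^G_\xi$ is a morphism $r^G(\xi)\to r'^G(\xi)$. It is natural in $\xi$ because its two components are natural. The projections are strict by construction. ∎

### Proof of Theorem 1

Put $X=M^T$. The 2-functor $\mathcal K(X,-)$ preserves products. It therefore carries $M$, $N$ and $(F,\eta)$ to models and a lax morphism in $\mathbf{CAT}$, and it respects the recursions of Section 2. Concretely, a 1-cell $a\colon X\to M^\sigma$ is a structure in $\mathcal K(X,M)$ with $a(p)=p_Ma$, and the component of $\eta_t$ at $(a_s)_s$ is $\eta_tu_Ma$. Let $G$ be the glued model of $\mathcal K(X,M)\to\mathcal K(X,N)$.

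Take the structures $a=e_M$ in $\mathcal K(X,M)$ and $b=F^\sigma e_M$ in $\mathcal K(X,N)$, and write $\xi_t=\eta_tu_Me_M$. By (3), $b_s=Fa_s$ and $\xi_{t'}\cdot b(f)=Fa(f)\cdot\xi_t$ for each function symbol $f\colon t\to t'$. Hence
$$z_s=1_{Fa_s},\qquad z(f)=(b(f),a(f))$$
defines a structure $z$ in $G$. Indeed $z(t)=\xi_t$ by (6), so $z(f)$ satisfies (5).

The projections of $z$ are $b$ and $a$. By (4), every path $p\colon t\to t'$ therefore has the value $z(p)=(b(p),a(p))$. This is a morphism $\xi_t\to\xi_{t'}$ of the comma category, so it satisfies (5). For an equation $(p,q)$ of $T$ we have $a(p)=a(q)$, and thus
$$\xi_{t'}\cdot b(p)=Fa(p)\cdot\xi_t=Fa(q)\cdot\xi_t=\xi_{t'}\cdot b(q).$$
By hypothesis 2, $\xi_{t'}$ is monic, so $b(p)=b(q)$. Hence $b=F^\sigma e_M$ factors uniquely through $e_N$. ∎

## 4. Consequences

The three special cases in [3, Corollary 3.23] follow as they do there. Call $T$ *algebraic* if the codomains of all function symbols and equations are sorts, and *coalgebraic* if their domains are sorts. A lax morphism is *strong* if every $\eta^B$ is invertible. *Oplax* morphisms are defined with the $\eta^B$ reversed.

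**Corollary 3.** *A morphism $F\colon M\to N$ of models induces a 1-cell $M^T\to N^T$ if $F$ is lax and $T$ is algebraic, if $F$ is oplax and $T$ is coalgebraic, or if $F$ is strong.*

*Proof.* By (1), $\eta_s$ is an identity for each sort $s$, and every $\eta_t$ is invertible when $F$ is strong. So Theorem 1 gives the first and third cases. For the second, reverse the 2-cells of $\mathcal K$, and reverse all transformation symbols, function symbols and paths. This leaves $M^T$ and $N^T$ unchanged and turns the second case into the first. ∎

The proof of Theorem 1 used invertibility only to construct $b$, and it did not need the objects $z_s$ to be identities. It therefore proves more.

**Proposition 4.** *Let $(F,\eta)\colon M\to N$ be any lax morphism in $\mathcal K$. Let $a\colon X\to M^\sigma$ and $b\colon X\to N^\sigma$ be 1-cells, and let $\xi\colon u_Nb\Rightarrow Fu_Ma$ be a 2-cell. Put $\xi_t=\eta_tu_Ma\cdot t^N\xi$. If*
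$$\xi_{t'}\cdot p_Nb=Fp_Ma\cdot\xi_t\tag{7}$$
*holds whenever $p\colon t\to t'$ is a function symbol, then it holds for every path. If moreover $a$ factors through $M^T$, and $\xi_{t'}$ is monic for every equation $p,q\colon t\to t'$ of $T$, then $b$ factors through $N^T$.*

*Proof.* In the glued model of $\mathcal K(X,M)\to\mathcal K(X,N)$, put $z_s=\xi_s$ and $z(f)=(b(f),a(f))$. By (6), $z(t)=\xi_t$, so the hypothesis says that $z$ is a structure. By (4), $z(p)=(b(p),a(p))$, and condition (5) for this morphism is (7). For the last claim, cancel $\xi_{t'}$ as before. ∎

Theorem 1 is the case $a=e_M$, $b=F^\sigma e_M$, $\xi=1$.

**Example.** Linear duality $\mathbf{Vect}^{\mathrm{op}}\to\mathbf{Vect}$ is lax symmetric monoidal. Its comparison maps $V^*\otimes W^*\to(V\otimes W)^*$ are injective but not always invertible, so Theorem 1 does not apply to the theory of Hopf algebras.

Proposition 4 does apply. A Hopf algebra $H$ is also a Hopf algebra in $\mathbf{Vect}^{\mathrm{op}}$. Let $\xi\colon D\hookrightarrow H^*$ be a unital subalgebra for convolution. Suppose that $D$ is stable under the transposed antipode, and that the transposed multiplication sends $D$ into $D\otimes D$. The restricted operations satisfy (7) by definition, and every $\xi_t$ is injective. So $D$ satisfies all the Hopf algebra axioms. This is the classical verification of the axioms for the finite dual [8].

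## 5. Comparison with the original proof

Both proofs define $F^\sigma$ by (3) and end by cancelling a monomorphism. The work lies in establishing (7) for all paths. The table compares how this is done. Step counts are the numbers of equalities in the displayed calculations of [3].

| Task | In [3] | Here |
|---|---|---|
| Comparison cells at substituted terms | Lemma 3.18: induction on terms, with a 7-step calculation | Apply $t^G$ to $(\xi,1)$ |
| Edges $\alpha_{t_1,\dots,t_n}$ | Lemma 3.21, Case 2: a 10-step calculation | Paste two squares |
| Edges $B(\dots,p,\dots)$ | Lemma 3.21, Case 3: a 6-step inductive calculation | Paste two squares |
| Paths | Induction on length, with a 4-step calculation | $G_c$ is a category |

The two pastings involve only $\Sigma$ and the lax morphism. They mention no sorts, function symbols, substitutions, inserters or equifiers. In return we use two immediate facts: $\mathcal K(X,-)$ preserves products, and strict maps preserve evaluation. Structural induction is needed only to observe that two things defined by the same recursion are equal.
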